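\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\QCSP{QCSP}
\DeclareMathOperator\Pol{Pol}
\DeclareMathOperator\sPol{sPol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ReMain}{Theorem~\ref{MainTHM}}
\newtheorem*{ReMagma}{Theorem~\ref{MagmaTHM}}
\newtheorem*{ReTypes}{Theorem~\ref{TypesTHM}}
\newtheorem*{ReAlternative}{Theorem~\ref{AlternativeTHM}}
\newtheorem*{RePGP}{Lemma~\ref{PGPLemma}}
\newtheorem*{ReEGP}{Lemma~\ref{EGPLemma}}
\newtheorem*{ReColouring}{Lemma~\ref{ColouringLemma}}
\newtheorem*{ReSubmagma}{Lemma~\ref{SubmagmaLemma}}
\newtheorem*{ReDecide}{Lemma~\ref{DecideLemma}}

\title{The complexity of quantified systems of equations over finite groups,
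monoids, and other algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solving systems of equations over a fixed finite group or monoid is known to be
in P or NP-complete. Kearnes, Larose, Martin, and Szendrei asked what happens
for groups when both quantifiers are allowed. We show that the quantified
problem is PSpace-complete for every non-abelian finite group. Over a finite
monoid it is in P if the monoid is a commutative union of groups, NP-complete
for all other commutative monoids, and PSpace-complete otherwise. Both results
come from a general theorem: the Chen Conjecture on the Quantified CSP, which
is false in general, holds with or without constants for every finite language
containing the graph of a binary operation with an identity element, or the
graphs of the operations of an algebra whose variety omits types 1 and 5.
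\end{abstract}

\section{Introduction}

Fix a finite algebra $\bA$ with universe $A$ and finitely many basic
operations. We write $\QCSP(\bA)$ for the problem of deciding whether a
\emph{quantified system of equations}
$$Q_1x_1\dots Q_nx_n\;(s_1=t_1\wedge\dots\wedge s_m=t_m)$$
holds in $\bA$, where $Q_i\in\{\forall,\exists\}$ and $s_i,t_i$ are terms. If
the terms may also contain elements of $A$, we write $\QCSP(\bA^*)$.

These are special cases of the \emph{Quantified Constraint Satisfaction
Problem}. For a finite \emph{language} $\Gamma$ of relations on $A$, an
instance of $\QCSP(\Gamma)$ is a prenex sentence whose quantifier-free part is
a conjunction of atoms over $\Gamma$, and $\CSP(\Gamma)$ is the restriction to
existential sentences. The language $\Gamma^*$ is $\Gamma$ together with all
one-element unary relations. We always allow equality atoms, which does not
affect the complexity \cite{BBCJK}. Naming every subterm by a new innermost
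existential variable turns $\QCSP(\bA)$ into $\QCSP(\Gamma)$, where $\Gamma$
consists of the graphs of the basic operations. We say that a language
\emph{expands} $\bA$ if it contains these graphs.

Existential systems are well understood. Goldmann and Russell \cite{GR} showed
that solving systems with constants over a finite group is in P if the group is
abelian, and NP-complete otherwise. Larose and Z\'adori \cite{LZ} extended this
to a class of algebras that includes rings, lattices, and quasigroups. For
monoids the answer is as follows.

\begin{thm}[\cite{KTT}]\label{KTTTHM}
Solving systems of equations with constants over a finite monoid is in P if the
monoid is commutative and a union of groups, and is NP-complete otherwise.
\end{thm}

Promise versions have since been classified for monoids \cite{LaZi}, and
studied for magmas with identity and congruence modular varieties
\cite{Jamesson}. The quantified problem for finite groups was raised by
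Kearnes, Larose, Martin, and Szendrei \cite{KLMS} in a talk on work in
progress. Special cases of our result on groups may be known to them, but we
know of no complete classification, for groups or for monoids.

\textbf{Example.} Let $\bM$ be the monoid $\{1,a,0\}$ with $a^2=0$. Every
system without constants is solved by setting all variables to $1$. Consider,
however, a sentence
$$\forall z\,\exists y_1\dots\exists y_n\;\bigwedge y_iy_jy_k=z.$$
For $z=a$ it says that in each equation one factor is $a$ and two are $1$. Any
such solution gives a solution for every $z$, by writing $z$ in place of $a$.
So $\QCSP(\bM)$ is NP-hard. On the other hand, the multiplication of $\bM$
preserves all equations, and it generates $M^N$ from the tuples with at most
one entry different from $1$. By Theorem~\ref{ReductionTHM} below, this puts
the problem in NP. The second argument fails once the constant $a$ is allowed,
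and we will see that $\QCSP(\bM^*)$ is PSpace-complete.

The example shows both ingredients of the classification. Hardness comes from
using universal variables as constants, which is possible only if the
yes-instances survive all other values of these variables. Upper bounds come
from small generating sets of powers.

Let $\Pol(\Gamma)$ be the set of \emph{polymorphisms} of $\Gamma$, that is,
operations on $A$ preserving all its relations. It has the \emph{polynomially
generated powers} property (PGP) if $A^N$ is generated under $\Pol(\Gamma)$ by
polynomially many tuples, and the \emph{exponentially generated powers}
property (EGP) if exponentially many are needed. A \emph{switch} of a tuple is
a pair of adjacent unequal entries. We call $\Pol(\Gamma)$ \emph{switchable}
if, for some $r$, every $A^N$ is generated by the tuples with at most $r$
switches. We need two theorems of Zhuk.

\begin{thm}[\cite{ZhukGap}]\label{GapTHM}
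If $\Pol(\Gamma)$ is switchable, then it has PGP. Otherwise it has EGP.
\end{thm}

\begin{thm}[{\cite[Theorems 5 and 8]{ZhukPGP}}]\label{ReductionTHM}
If $\Pol(\Gamma)$ has PGP, then $\QCSP(\Gamma)$ reduces in polynomial time to
$\CSP(\Gamma^*)$, and $\QCSP(\Gamma)$ is in P or NP-complete.
\end{thm}

Theorem~\ref{ReductionTHM} extends earlier results for languages with constants
\cite{ChenPGP,CMM}. For such languages Chen \cite{Meditations} conjectured
that EGP implies PSpace-completeness. Zhuk and Martin \cite{ZM} proved this for
conservative languages and refuted it in general: EGP languages can give
problems that are in P, coNP-complete, or complete for other classes. Later
Zhuk \cite{ZhukPi} proved that every $\QCSP(\Gamma)$ is in $\Pi_2^P$ or
PSpace-complete, and that the class $\Pi_2^P$ is attained.

\section{Main Results}

We show that none of these additional classes appears for equations over the
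classical algebras, even if arbitrary further relations are added.

An $n$-ary $f\in\Pol(\Gamma)$ is a \emph{Hubie polymorphism with source
$e\in A$} if
$$\{f(x_1,\dots,x_n)\mid x_j=e\}=A\qquad\text{for every } j.$$
Idempotent operations of this kind go back to Chen \cite{ChenColl}, see also
\cite{CMM}. We do not require idempotency.

\begin{thm}\label{MainTHM}
Suppose a finite language $\Gamma$ expands an algebra $\bA$ such that
\begin{enumerate}
\item[(a)] some binary basic operation of $\bA$ has a two-sided identity
element, or
\item[(b)] the variety generated by $\bA$ omits types $\mathbf 1$ and
$\mathbf 5$.
\end{enumerate}
If $\Gamma$ has a Hubie polymorphism, then $\Pol(\Gamma)$ has PGP and
$\QCSP(\Gamma)$ is in P or NP-complete. Otherwise $\Pol(\Gamma)$ has EGP and
$\QCSP(\Gamma)$ is PSpace-complete. It is decidable which of the two cases
holds.
\end{thm}

The operation in (a) need not be associative. The types in (b) are those of
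tame congruence theory \cite{HM}. Condition (b) holds in every congruence
modular variety, hence for groups, rings, modules, quasigroups, and lattices.

When $\Gamma$ consists of equations only, the classification is explicit. A
\emph{magma with identity} is a set with one binary operation that has a
two-sided identity element. Monoids and loops are examples.

\begin{thm}\label{MagmaTHM}
Suppose $\bM$ is a finite magma with identity.
\begin{enumerate}
\item If $\bM$ is a commutative monoid and a union of groups, then
$\QCSP(\bM)$ and $\QCSP(\bM^*)$ are in P.
\item If $\bM$ is any other commutative monoid, then $\QCSP(\bM)$ is
NP-complete and $\QCSP(\bM^*)$ is PSpace-complete.
\item If $\bM$ is not a commutative monoid, then both problems are
PSpace-complete.
\end{enumerate}
\end{thm}

An algebra is \emph{affine} if, for some abelian group on its universe,
$x-y+z$ is a term operation that commutes with all basic operations. As usual,
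a $\Pi_k$-sentence ($\Sigma_k$-sentence) has $k$ blocks of quantifiers, the
first of which is universal (existential).

\begin{thm}\label{TypesTHM}
Suppose the variety generated by a finite algebra $\bA$ omits types
$\mathbf 1$ and $\mathbf 5$. If $\bA$ is affine, then $\QCSP(\bA)$ and
$\QCSP(\bA^*)$ are in P. Otherwise both problems are PSpace-complete, and for
every $k\ge1$ their restrictions to $\Pi_{2k}$-sentences and to
$\Sigma_{2k+1}$-sentences are complete for $\Pi_{2k}^P$ and
$\Sigma_{2k+1}^P$, respectively.
\end{thm}

A group is affine exactly when it is abelian, so we obtain the answer to the
question of \cite{KLMS}.

\begin{cor}
For a finite group $\mathbf G$ the problem $\QCSP(\mathbf G)$ is in P if
$\mathbf G$ is abelian. Otherwise it is PSpace-complete, and its
$\forall\exists$-fragment is $\Pi_2^P$-complete.
\end{cor}

Some of the upper bounds were available before. The affine case follows from
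\cite{BBCJK}. Membership in NP for commutative monoids without constants
follows from Chen and Mayr \cite{ChenMayr}, who classified a different problem,
where the monoid operation is a polymorphism of the language. Our results do
not cover arbitrary semigroups, and under condition (a) alone we do not
determine the complexity for bounded alternation.

Section~\ref{AlternativeSection} states an alternative for surjective
polymorphisms and derives the three theorems from it. Section~\ref{LemmaSection}
proves the lemmas that turn each side of the alternative into a complexity
bound. Section~\ref{ProofSection} proves the alternative.

\section{Main Alternative}\label{AlternativeSection}

The one-element case is trivial, so from now on $s=|A|\ge2$. We put
$[n]=\{1,\dots,n\}$ and write $\sPol(\Gamma)$ for the set of surjective
polymorphisms. If $\Gamma$ expands $\bA$, then each $n$-ary
$f\in\sPol(\Gamma)$ is a surjective homomorphism $\bA^n\to\bA$.

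A \emph{dictated colouring} of $\Gamma$ is a non-constant map
$\chi\colon A\to\{0,1\}$ such that $\chi\circ f$ depends on only one variable
for every $f\in\sPol(\Gamma)$.

Under condition (a) we write the binary operation as a product, denote its
identity by $1$, and multiply tuples coordinatewise. A \emph{submagma} is a
subset that contains $1$ and is closed under products. For $\bar x\in A^n$ and
$S\subseteq[n]$, let $\bar x|_S$ be the tuple that agrees with $\bar x$ on $S$
and equals $1$ elsewhere. Every $f\in\sPol(\Gamma)$ satisfies
$f(1,\dots,1)=1$, since a surjective homomorphism maps the identity to the
identity. Put
$$f_j(x)=f(1,\dots,1,x,1,\dots,1),\qquad H_j(f)=\{f(\bar x)\mid x_j=1\},$$
where $x$ stands in position $j$. Each $f_j$ is an endomorphism of the magma,
and $f(\bar x)$ is the product of the elements $f_j(x_j)$ under any
bracketing. Hence $H_j(f)$ is the submagma generated by the sets $f_i(A)$ with
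$i\ne j$. A submagma $H\neq A$ is \emph{dictated} if every
$f\in\sPol(\Gamma)$ has a coordinate $j$ with $H_j(f)\subseteq H$.

\begin{thm}\label{AlternativeTHM}
Suppose $\Gamma$ expands $\bA$.
\begin{enumerate}
\item Under condition (a), $\Gamma$ has a dictated submagma or a Hubie
polymorphism with source $1$.
\item Under condition (b), $\Gamma$ has a dictated colouring, or $\bA$ is
affine and $\Gamma$ has a Hubie polymorphism.
\end{enumerate}
\end{thm}

We combine it with five lemmas from Section~\ref{LemmaSection}. Whenever a
dictated submagma is mentioned, condition (a) is assumed.

\begin{lem}\label{PGPLemma}
If $\Gamma$ has a Hubie polymorphism, then $\Pol(\Gamma)$ has PGP.
\end{lem}

\begin{lem}\label{EGPLemma}
If $\Gamma$ has a dictated colouring or a dictated submagma, then
$\Pol(\Gamma)$ has EGP.
\end{lem}

\begin{lem}\label{ColouringLemma}
If $\Gamma$ has a dictated colouring, then $\QCSP(\Gamma)$ is PSpace-hard, and
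for $k\ge 1$ its restrictions to $\Pi_{2k}$- and $\Sigma_{2k+1}$-sentences are
hard for $\Pi_{2k}^P$ and $\Sigma_{2k+1}^P$.
\end{lem}

\begin{lem}\label{SubmagmaLemma}
If $\Gamma$ has a dictated submagma, then $\QCSP(\Gamma)$ is PSpace-hard.
\end{lem}

\begin{lem}\label{DecideLemma}
It is decidable whether $\Gamma$ has a dictated colouring, and whether it has a
dictated submagma.
\end{lem}

\begin{ReMain}
Suppose a finite language $\Gamma$ expands an algebra satisfying (a) or (b). If
$\Gamma$ has a Hubie polymorphism, then $\Pol(\Gamma)$ has PGP and
$\QCSP(\Gamma)$ is in P or NP-complete. Otherwise $\Pol(\Gamma)$ has EGP and
$\QCSP(\Gamma)$ is PSpace-complete. It is decidable which of the two cases
holds.
\end{ReMain}

\begin{proof}
The first claim follows from Lemma~\ref{PGPLemma} and
Theorem~\ref{ReductionTHM}. If there is no Hubie polymorphism, then
Theorem~\ref{AlternativeTHM} gives a dictated submagma or colouring, and we
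apply Lemmas \ref{EGPLemma}, \ref{ColouringLemma}, and \ref{SubmagmaLemma}.
Every $\QCSP(\Gamma)$ is in PSpace. Finally, PGP and EGP exclude each other. So
the second case holds exactly when $\Gamma$ has a dictated submagma (under (a))
or a dictated colouring (under (b)), and Lemma~\ref{DecideLemma} applies.
\end{proof}

\begin{ReMagma}
Suppose $\bM$ is a finite magma with identity.
\begin{enumerate}
\item If $\bM$ is a commutative monoid and a union of groups, then
$\QCSP(\bM)$ and $\QCSP(\bM^*)$ are in P.
\item If $\bM$ is any other commutative monoid, then $\QCSP(\bM)$ is
NP-complete and $\QCSP(\bM^*)$ is PSpace-complete.
\item If $\bM$ is not a commutative monoid, then both problems are
PSpace-complete.
\end{enumerate}
\end{ReMagma}

\begin{proof}
Let $\Gamma$ consist of the graph of the multiplication. By
Theorem~\ref{AlternativeTHM} and Lemma~\ref{SubmagmaLemma}, to prove
PSpace-hardness for $\Gamma$ or $\Gamma^*$ it is enough to rule out a Hubie
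polymorphism with source $1$.

\emph{Part 1.} Choose $m\ge1$ such that $x^{m+1}=x$ for all $x$. Then
$x_1x_2\cdots x_{m+1}$ is a Hubie polymorphism of $\Gamma^*$ with source $1$.
Apply Lemma~\ref{PGPLemma} and Theorems \ref{ReductionTHM} and \ref{KTTTHM}.

\emph{Part 3.} Suppose $f$ is a Hubie polymorphism with source $1$. Let
$g\in f_j(M)$ and $y,y'\in M$. The elements $y,y'$ have preimages with $1$ in
position $j$, and $g$ has a preimage with $1$ in all other positions. Computing
coordinatewise with these preimages gives $gy=yg$ and $(gy)y'=g(yy')$. The
elements $g$ that satisfy the second equation for all $y,y'$ are closed under
products, because for two of them
$$((gg')y)y'=(g(g'y))y'=g((g'y)y')=g(g'(yy'))=(gg')(yy').$$
The sets $f_j(M)$ generate $\bM$. So $\bM$ is associative and is generated by
central elements, that is, it is a commutative monoid.

\emph{Part 2.} Write $b\mid a$ if $b$ divides $a$, and $a\sim b$ if $a$ and $b$
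divide each other. A divisor $b$ of $a$ is \emph{proper} if $b\not\sim a$. Call
$a$ \emph{regular} if $a^2\mid a$, which means that $a$ lies in a subgroup.
Regularity is preserved by products, by endomorphisms, and by $\sim$. We will
use the following observation.
\begin{itemize}
\item[$(*)$] If $a$ is not regular, then no factorization of $a$ has two
factors equivalent to $a$ under $\sim$.
\end{itemize}
Indeed, two such factors would give $a^2\mid a$.

The operation $xy$ is a Hubie polymorphism of $\Gamma$, so $\QCSP(\bM)$ is in
NP. For hardness we reduce from positive 1-in-3-SAT \cite{Schaefer}. Replace
each clause $(y_i,y_j,y_k)$ by the equation $y_iy_jy_k=z$, and use the prefix
$\forall z\,\exists\bar y$. Given a satisfying assignment, set the true
variables to $z$ and the false ones to $1$. This solves the system for every
$z$. Conversely, take a solution for $z=a$, where $a$ is a non-regular element
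whose proper divisors are all regular. Each equation has a non-regular factor.
Such a factor is equivalent to $a$, so it is unique by $(*)$. Declaring the
non-regular variables true therefore satisfies every clause.

It remains to consider $\Gamma^*$. Call a non-regular element $a$
\emph{irreducible} if $bc\sim a$ implies $b\sim a$ or $c\sim a$. By induction,
any product equivalent to an irreducible $a$ has a factor equivalent to $a$.
Every element is a product of regular and irreducible elements. Indeed, if $a$
is neither, then $a=bcd$ with proper divisors $b,c$ such that $bc\sim a$. By
$(*)$ the divisor $d$ is also proper, and we use induction on divisibility. As
$\bM$ has a non-regular element, it has an irreducible one. Choose an
irreducible $a$ that is not a proper divisor of any irreducible element.

Suppose $f$ is a Hubie polymorphism of $\Gamma^*$ with source $1$. It preserves
the constants, so $x=\prod_i f_i(x)$ for all $x$. By irreducibility and $(*)$,
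there is exactly one $j$ with $f_j(a)\sim a$. Since $a\in H_j(f)$, we can write
$a=\prod_{i\ne j}f_i(x_i)$. Factor each $x_i$ into regular and irreducible
elements. We obtain $i\ne j$ and a regular or irreducible $b$ with
$f_i(b)\sim a$. Then $b$ is not regular, so it is irreducible. Also
$f_i(b)\mid b$, so $a\mid b$, and the choice of $a$ gives $b\sim a$. Therefore
$f_i(a)\sim f_i(b)\sim a$, which contradicts the uniqueness of $j$.
\end{proof}

\begin{ReTypes}
Suppose the variety generated by a finite algebra $\bA$ omits types
$\mathbf 1$ and $\mathbf 5$. If $\bA$ is affine, then $\QCSP(\bA)$ and
$\QCSP(\bA^*)$ are in P. Otherwise both problems are PSpace-complete, and for
every $k\ge1$ their restrictions to $\Pi_{2k}$-sentences and to
$\Sigma_{2k+1}$-sentences are complete for $\Pi_{2k}^P$ and
$\Sigma_{2k+1}^P$, respectively.
\end{ReTypes}

\begin{proof}
Let $\Gamma$ consist of the graphs of the basic operations. If $\bA$ is affine,
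then $x-y+z$ is a Hubie polymorphism of $\Gamma^*$, and $\CSP(\Gamma^*)$
amounts to solving linear equations over a finite abelian group. Apply
Lemma~\ref{PGPLemma} and Theorem~\ref{ReductionTHM}. If $\bA$ is not affine,
then $\Gamma$ has a dictated colouring by Theorem~\ref{AlternativeTHM}, and
Lemma~\ref{ColouringLemma} gives the lower bounds. The upper bounds are
immediate from the form of the sentences.
\end{proof}

\section{Generating Sets and Reductions}\label{LemmaSection}

\subsection{Generating sets of powers}

\begin{RePGP}
If $\Gamma$ has a Hubie polymorphism, then $\Pol(\Gamma)$ has PGP.
\end{RePGP}

\begin{proof}
Let $f$ be an $n$-ary Hubie polymorphism with source $e$. Split a tuple
$t\in A^N$ into maximal constant intervals $I_1,\dots,I_L$, and suppose
$L\ge2n$. For each $l$ choose $\bar b^{\,l}\in A^n$ that $f$ maps to the value
of $t$ on $I_l$. We may require $b^{2j-1}_j=b^{2j}_j=e$ for every $j\in[n]$.
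Let $t_j\in A^N$ be equal to $b^l_j$ on each $I_l$. Then $t=f(t_1,\dots,t_n)$,
and every $t_j$ has fewer switches than $t$. By induction, $A^N$ is generated
by the tuples with fewer than $2n$ switches.
\end{proof}

The next lemma shows that membership in a dictated submagma can be read from
one coordinate, even for certain mixtures of two inputs.

\begin{lem}\label{PartsLemma}
Under condition (a), suppose $H$ is a submagma, $f\in\sPol(\Gamma)$ is $n$-ary,
and $H_j(f)\subseteq H$. Let $f(\bar a)=1$ and $f(\bar b)\notin H$. Let
$T,U\subseteq[n]$ be disjoint, and let $\bar w$ agree with $\bar b$ on $T$,
agree with $\bar a$ on $U$, and be $1$ elsewhere. Then $f(\bar w)\notin H$ if
and only if $j\in T$.
\end{lem}

\begin{proof}
We have $f(\bar b)=f(\bar b|_T)\cdot f(\bar b|_{[n]\setminus T})$. The factor
whose index set avoids $j$ lies in $H$, so the other factor does not. Thus
$f(\bar b|_T)\notin H$ if and only if $j\in T$.

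Put $c=f(\bar a|_U)$ and $c'=f(\bar a|_{[n]\setminus U})$. For every $\bar x$
we have $(\bar x\cdot\bar a|_U)\cdot\bar a|_{[n]\setminus U}=\bar x\cdot\bar a$.
Since $f$ is surjective, $(yc)c'=y$ for all $y\in A$. As $A$ is finite,
$y\mapsto yc$ and $y\mapsto yc'$ are mutually inverse permutations. One of
$c,c'$ lies in $H$, and its permutation maps $H$ into, hence onto, $H$. So both
permutations preserve $H$ and its complement. It remains to note that
$f(\bar w)=f(\bar b|_T)\cdot c$.
\end{proof}

\begin{ReEGP}
If $\Gamma$ has a dictated colouring or a dictated submagma, then
$\Pol(\Gamma)$ has EGP.
\end{ReEGP}

\begin{proof}
There are $p,q\in A$ such that every $f\in\sPol(\Gamma)$ has a coordinate $j$
with $a_j\ne b_j$ whenever $f(\bar a)=p$ and $f(\bar b)=q$. For a colouring,
take $p,q$ of different colours. For a submagma $H$, take $p=1$ and $q\notin H$.
Then Lemma~\ref{PartsLemma} gives $f_j(a_j)\in H$ and $f_j(b_j)\notin H$.

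Fix $r$. Let $t$ consist of $r+1$ copies of the pair $(p,q)$, followed by all
elements of $A$. If $t=f(t_1,\dots,t_n)$ for a polymorphism $f$, then $f$ is
surjective, and the corresponding $t_j$ has a switch inside each of the $r+1$
pairs. So $\Pol(\Gamma)$ is not switchable, and Theorem~\ref{GapTHM} applies.
\end{proof}

\subsection{Universal variables in place of constants}

Fix a tuple $\kappa\in A^s$ listing all elements of $A$. For $G\subseteq A^m$
put
$$\langle G\rangle=\{f(t_1,\dots,t_n)\mid f\in\sPol(\Gamma),\
t_1,\dots,t_n\in G\}.$$
The following lemma is a form of the Galois connection of \cite{BBCJK}. The use
of $|A|$ universal variables in place of constants also appears in
\cite{ZhukPGP,ZhukPi}.

\begin{lem}\label{ClosureLemma}
For every non-empty $G\subseteq A^m$ there is an existential conjunctive
formula $\psi_G(\bar y,d_1,\dots,d_s)$ over $\Gamma$ such that
\begin{enumerate}
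\item $\psi_G(t,\bar d)$ holds for all $t\in G$ and all $\bar d\in A^s$;
\item $\psi_G(t,\kappa)$ implies $t\in\langle G\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of $G\times A^s$ under $\Pol(\Gamma)$ is definable by an
existential conjunctive formula \cite{Geiger}. Let $\psi_G$ be such a formula.
If a polymorphism produces $(t,\kappa)$ from tuples of $G\times A^s$, then it
takes every value, so it is surjective.
\end{proof}

\subsection{Hardness from a dictated colouring}

The next lemma extends the hardness result of \cite{BBCJK} for languages whose
surjective polymorphisms are all essentially unary. The colouring need not be
definable in $\Gamma$, so we encode a Boolean value by a table with an entry
for every colouring, in the manner of a long code.

\begin{ReColouring}
If $\Gamma$ has a dictated colouring, then $\QCSP(\Gamma)$ is PSpace-hard, and
for $k\ge 1$ its restrictions to $\Pi_{2k}$- and $\Sigma_{2k+1}$-sentences are
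hard for $\Pi_{2k}^P$ and $\Sigma_{2k+1}^P$.
\end{ReColouring}

\begin{proof}
Let $\chi$ be a dictated colouring, and let $\Omega$ be the set of all
non-constant maps $A\to\{0,1\}$. A \emph{table} is a tuple
$$Y=\bigl((r_a)_{a\in A},\ (t_\mu)_{\mu\colon A\to\{0,1\}}\bigr)$$
of $s+2^s$ elements of $A$. Its \emph{value} under $\omega\in\Omega$ is
$$v_\omega(Y)=\omega(t_\mu),\qquad\text{where }\mu(a)=\omega(r_a)
\text{ for all }a\in A.$$
Tables have three properties.
\begin{enumerate}
\item[(i)] The constant table $(x,\dots,x)$ has value $\omega(x)$ under
$\omega$.
\item[(ii)] For every $\varphi\colon\Omega\to\{0,1\}$ there is a table $Y$ with
$v_\omega(Y)=\varphi(\omega)$ for all $\omega\in\Omega$. Indeed, put $r_a=a$
and choose $t_\omega\in\omega^{-1}(\varphi(\omega))$.
\item[(iii)] For every $f\in\sPol(\Gamma)$ there are $j$ and $\omega\in\Omega$
such that $v_\chi(f(Y_1,\dots,Y_n))=v_\omega(Y_j)$ for all tables
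$Y_1,\dots,Y_n$. Indeed, we have $\chi(f(\bar x))=\omega(x_j)$ for some $j$ and
$\omega$, and $\omega$ is non-constant because $f$ is surjective. Both values
are then read at the same index $\mu$, and they agree.
\end{enumerate}
For each relation $\rho\subseteq\{0,1\}^3$ defined by a 3-clause, let $G_\rho$
be the set of triples of tables whose values under every $\omega\in\Omega$ form
a tuple of $\rho$. By (iii), the values under $\chi$ of any triple in
$\langle G_\rho\rangle$ form a tuple of $\rho$.

Let $\Psi$ be a quantified 3-CNF that has a universal block and whose last
block is existential. We build a sentence $\Psi'$ over $\Gamma$ with the same
pattern of blocks.
\begin{enumerate}
\item Replace each $\forall b$ by $\forall x_b$, and let $Y_b$ denote the
constant table $(x_b,\dots,x_b)$.
\item Replace each $\exists b$ by existential quantifiers over the entries of a
table $Y_b$.
\item Add variables $d_1,\dots,d_s$ to one of the universal blocks.
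\item Replace each clause $\rho(b_1,b_2,b_3)$ by
$\psi_{G_\rho}(Y_{b_1},Y_{b_2},Y_{b_3},\bar d)$, and move the existential
quantifiers of this formula to the last block.
\end{enumerate}

Suppose the Existential Player has a winning strategy in $\Psi$. While playing
$\Psi'$, she follows it in one Boolean play for each $\omega\in\Omega$, where a
universal variable $b$ receives the value $\omega(x_b)$. For an existential $b$
she uses (ii) to choose a table whose value under each $\omega$ is her move in
the corresponding play. By (i), every clause then gives a triple in $G_\rho$.
So its formula holds for every $\bar d$, and $\Psi'$ is true.

Conversely, suppose she has a winning strategy in $\Psi'$. To play $\Psi$, she
simulates $\Psi'$ with $\bar d=\kappa$. She translates the value of a universal
variable $b$ into an element $x_b$ of that colour under $\chi$, and answers an
existential variable $b$ with $v_\chi(Y_b)$. By Lemma~\ref{ClosureLemma}, every
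clause gives a triple in $\langle G_\rho\rangle$, so the clause is satisfied.

Quantified 3-CNFs are complete for PSpace, and those with prefix $\Pi_{2k}$ or
$\Sigma_{2k+1}$ are complete for $\Pi_{2k}^P$ or $\Sigma_{2k+1}^P$
\cite{Stockmeyer,Wrathall}. The lemma follows.
\end{proof}

\subsection{Hardness from a dictated submagma}

A dictated submagma need not give a dictated colouring, since $f(\bar x)$ may
lie in $H$ although $f_j(x_j)$ does not. Here we use Zhuk's theorem that a
\emph{mighty tuple} gives PSpace-hardness. We state the special case in which
his parameter $\delta$ is absent. A superscript denotes the relation obtained
by fixing the indicated arguments.

\begin{thm}[\cite{ZhukPi}]\label{MightyTHM}
Let $Q(\mathbf z,\alpha,Y,Y')$, $D(\mathbf z,Y)$, $B(\mathbf z,Y)$, and
$C(\mathbf z,Y)$ be relations on a finite set $W$, where
$\mathbf z\in W^{|W|}$, $\alpha\in W^m$, and $Y,Y'\in W$. Suppose that for
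every $\mathbf z$
\begin{enumerate}
\item $Q^{\mathbf z,\alpha}$ is an equivalence relation on $D^{\mathbf z}$ for
every $\alpha$;
\item $Q^{\mathbf z,\alpha}=D^{\mathbf z}\times D^{\mathbf z}$ for every
constant tuple $\alpha$;
\item $B^{\mathbf z}$ and $C^{\mathbf z}$ are classes of
$\bigcap_\alpha Q^{\mathbf z,\alpha}$.
\end{enumerate}
If $B^{\mathbf z}\ne C^{\mathbf z}$ for some $\mathbf z$, then
$\QCSP(\{Q,D,B,C\})$ is PSpace-hard.
\end{thm}

\begin{ReSubmagma}
If $\Gamma$ has a dictated submagma, then $\QCSP(\Gamma)$ is PSpace-hard.
\end{ReSubmagma}

\begin{proof}
Let $H$ be a dictated submagma, fix $q\notin H$, and put $W=A^2$. For $Y\in W$,
let $\pi(Y)$ be the number of entries of $Y$ outside $H$, taken modulo $2$.
Let $G$ consist of all $(z,x_1,x_2,Y,Y')\in A^3\times W^2$ such that
\begin{equation}\label{RowsEq}
Y,Y'\in\{(z,1),\,(z,x_1)\}\qquad\text{or}\qquad Y,Y'\in\{(z,x_2),\,(1,1)\}.
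\end{equation}

We claim that $(q,1,q,Y,Y')\in\langle G\rangle$ implies $\pi(Y)=\pi(Y')$.
Write this tuple as the result of applying $f\in\sPol(\Gamma)$ to tuples
$(z_i,a_i,b_i,Y_i,Y_i')\in G$, where $i\in[n]$. Then $f(\bar z)=f(\bar b)=q$ and
$f(\bar a)=1$. Choose $j$ with $H_j(f)\subseteq H$. For every $i$, fix an
alternative in (\ref{RowsEq}) that holds for the $i$-th tuple, and expressions
from this alternative that describe $Y_i$ and $Y_i'$.

The first entry of $Y$ is $f(\bar z|_S)$, where $S$ is the set of all $i$ whose
expression for $Y_i$ contains the symbol $z$. The second entry is $f(\bar w)$,
with $\bar w$ as in Lemma~\ref{PartsLemma}, where $T$ and $U$ are the sets of
all $i$ whose expression contains $x_2$ and $x_1$, respectively. By that lemma,
the first entry is outside $H$ exactly when $j\in S$, and the second is outside
$H$ exactly when $j\in T$. Hence $\pi(Y)=1$ if the first alternative was fixed
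for $i=j$, and $\pi(Y)=0$ if the second was. The same holds for $Y'$, which
proves the claim.

Let $R$ be the relation defined by $\forall\bar d\,\psi_G$. By
Lemma~\ref{ClosureLemma}, $G\subseteq R\subseteq\langle G\rangle$. For fixed
$z,x_1,x_2$, let $E^{z,x_1,x_2}$ be the transitive closure of the binary
relation on $W$ given by
$$R(Y,Y')\wedge R(Y',Y)\wedge R(Y,Y)\wedge R(Y',Y'),$$
where the first three arguments of $R$ are suppressed. This binary relation is
symmetric, is reflexive on its domain, and contains all pairs in
(\ref{RowsEq}). So its transitive closure is its $|W|$-fold composition, and
$E$ is definable by a quantified conjunctive formula over $\Gamma$. Moreover,
$E^{z,x_1,x_2}$ is an equivalence relation on a subset of $W$ that contains
$(z,1)$ and $(1,1)$. We have two facts.
\begin{itemize}
\item For all $z$ and $x$, the relation $E^{z,x,x}$ relates $(z,1)$ to $(1,1)$,
by way of $(z,x)$.
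\item The relation $E^{q,1,q}$ does not relate $(q,1)$ to $(1,1)$. Indeed, it
preserves $\pi$ by the claim, while $\pi(q,1)=1$ and $\pi(1,1)=0$.
\end{itemize}
Now define
\begin{align*}
D^z(Y)&=\forall x\,E^{z,x,x}((z,1),Y)\ \wedge\
        \forall x_1\forall x_2\,E^{z,x_1,x_2}(Y,Y),\\
Q^{z,x_1,x_2}(Y,Y')&=D^z(Y)\wedge D^z(Y')\wedge E^{z,x_1,x_2}(Y,Y'),\\
B^z(Y)&=\forall x_1\forall x_2\,Q^{z,x_1,x_2}((z,1),Y),\\
C^z(Y)&=\forall x_1\forall x_2\,Q^{z,x_1,x_2}((1,1),Y).
\end{align*}
The element $1$ is the only $e$ satisfying $\forall w\,(ew=w)$, so all four
relations have quantified conjunctive definitions over $\Gamma$. We regard them
as relations on $W$ with $m=2$: the parameter $z$ is the first entry of the
first component of $\mathbf z$, and $x_1,x_2$ are the first entries of the two
components of $\alpha$.

By the first fact, $D^z$ contains $(z,1)$ and $(1,1)$. The second conjunct in
the definition of $D^z$ gives condition 1 of Theorem~\ref{MightyTHM}, and the
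first conjunct gives condition 2. Condition 3 holds by the definition of $B$
and $C$. By the second fact, $B^q\ne C^q$. Thus $\QCSP(\{Q,D,B,C\})$ is
PSpace-hard. It reduces to $\QCSP(\Gamma)$: replace every variable by two
variables with the same quantifier, substitute the definitions, and pass to
prenex form.
\end{proof}

\subsection{Decidability}

\begin{ReDecide}
It is decidable whether $\Gamma$ has a dictated colouring, and whether it has a
dictated submagma.
\end{ReDecide}

\begin{proof}
A non-constant $\chi$ fails to be dictated exactly when $\chi\circ f$ depends
on two variables $i\ne i'$ for some $f\in\sPol(\Gamma)$. This is witnessed by
two inputs that differ only at $i$, and two inputs that differ only at $i'$. A
submagma $H\ne A$ fails to be dictated exactly when some $f\in\sPol(\Gamma)$
has $f_i(A)\not\subseteq H$ and $f_{i'}(A)\not\subseteq H$ for two coordinates
$i\ne i'$. This is witnessed by an input that differs from $(1,\dots,1)$ only
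at $i$, and another that differs from it only at $i'$.

In either case, add $s$ inputs on which $f$ takes all values, and identify any
two variables of $f$ that agree on each of these at most $s+4$ inputs. Neither
$i$ nor $i'$ is identified with another variable. The result is a surjective
polymorphism of arity at most $s^{s+4}$ that witnesses the same failure. So a
finite search suffices.
\end{proof}

\section{Proof of Theorem \ref{AlternativeTHM}}\label{ProofSection}

We use the following standard results, where $\mathbf 0$ and $\mathbf 1$ in
congruence lattices denote the least and the greatest congruence.
\begin{enumerate}
\item[(T1)] If a finite algebra $\mathbf B$ omits type $\mathbf 5$, then its
congruence lattice modulo the solvability relation is join-semidistributive
\cite[Theorem 7.7]{HM}. In particular, if
$\theta\vee\eta_1=\dots=\theta\vee\eta_n=\mathbf 1$ and
$\eta_1\wedge\dots\wedge\eta_n=\mathbf 0$, then $\mathbf B/\theta$ is solvable.
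\item[(T2)] A finite solvable algebra whose variety omits type $\mathbf 1$ has
a Mal'tsev term \cite[Chapter 7]{HM}; see also \cite{BKS}.
\item[(T3)] In a variety with a Mal'tsev term, congruences permute, the
commutator distributes over joins in each argument, and
$[\alpha,\beta]\le\alpha\wedge\beta$. If $[\mathbf 1,\mathbf 1]\le\theta$ in
$\mathbf B$, then $\mathbf B/\theta$ is affine \cite{FM}.
\end{enumerate}

\begin{ReAlternative}
Suppose $\Gamma$ expands $\bA$.
\begin{enumerate}
\item Under condition (a), $\Gamma$ has a dictated submagma or a Hubie
polymorphism with source $1$.
\item Under condition (b), $\Gamma$ has a dictated colouring, or $\bA$ is
affine and $\Gamma$ has a Hubie polymorphism.
\end{enumerate}
\end{ReAlternative}

\begin{proof}
In both parts we assign a non-negative integer, the \emph{defect}, to each
coordinate of each surjective polymorphism. We choose $f\in\sPol(\Gamma)$ whose
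largest defect is as small as possible and, subject to this, is attained at as
few coordinates as possible. Assuming that a coordinate $j$ of largest defect
has positive defect, we find $g\in\sPol(\Gamma)$ such that in
$$f'=f(x_1,\dots,x_{j-1},g(y_1,\dots,y_m),x_{j+1},\dots,x_n)$$
each $x_i$ keeps its defect, and each $y_k$ has smaller defect than $x_j$ had.
Since $f'\in\sPol(\Gamma)$, this contradicts the choice of $f$. Hence all
defects of $f$ are zero.

\emph{Part 1.} Assume that no submagma is dictated. Define the defect of $j$ in
$f$ as $|A\setminus H_j(f)|$, and suppose it is positive. The set
$K=f_j^{-1}(H_j(f))$ is a submagma. It is not $A$, for otherwise every value
$f(\bar x)=f_j(x_j)\cdot f(\bar x|_{[n]\setminus\{j\}})$ would lie in $H_j(f)$.
As $K$ is not dictated, there is $g\in\sPol(\Gamma)$ with
$H_k(g)\not\subseteq K$ for every $k$.

Because $g$ is surjective, the set associated with each $x_i$ is the same in
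$f'$ as in $f$. The set associated with $y_k$ contains $H_j(f)$, as we see by
putting $\bar y=(1,\dots,1)$. It also contains $f_j(x)$ for any
$x\in H_k(g)\setminus K$, and this element is not in $H_j(f)$. So the defect of
$y_k$ is smaller. We conclude that $H_j(f)=A$ for all $j$, that is, $f$ is a
Hubie polymorphism with source $1$.

\emph{Part 2.} Assume that no colouring is dictated. Let $\varepsilon_j(f)$ be
the least equivalence relation on $A$ that relates $f(\bar x)$ and $f(\bar x')$
whenever $x_j=x'_j$. Define the defect of $j$ in $f$ as the number of classes
of $\varepsilon_j(f)$ minus one, and suppose it is positive. Choose a
non-constant $\chi_0\colon A\to\{0,1\}$ that is constant on these classes. Then
$\chi_0(f(\bar x))=\chi(x_j)$ for some non-constant $\chi$. As $\chi$ is not
dictated, there is $g\in\sPol(\Gamma)$ such that $\chi\circ g$ depends on at
least two variables.

Because $g$ is surjective, the relation associated with each $x_i$ is the same
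in $f'$ as in $f$, and the relation associated with $y_k$ contains
$\varepsilon_j(f)$. For each $k$ there are $\bar y,\bar y'$ with $y_k=y_k'$ and
$\chi(g(\bar y))\ne\chi(g(\bar y'))$. So the relation associated with $y_k$
also relates two elements with different colours under $\chi_0$, and the defect
of $y_k$ is smaller. We conclude that $\varepsilon_j(f)=A^2$ for all $j$.

Let $\theta$ be the kernel of $f\colon\bA^n\to\bA$, and let $\eta_j$ be the
kernel of the $j$-th projection. The equality $\varepsilon_j(f)=A^2$ says that
$\theta\vee\eta_j=\mathbf 1$. Since $\bigwedge_j\eta_j=\mathbf 0$, the algebra
$\bA\cong\bA^n/\theta$ is solvable by (T1), and it has a Mal'tsev term by (T2).
Put $\eta_j'=\bigwedge_{i\ne j}\eta_i$. By (T3),
$$[\eta_j',\mathbf 1]=[\eta_j',\theta]\vee[\eta_j',\eta_j]
\le\theta\vee(\eta_j'\wedge\eta_j)=\theta.$$
As $\bigvee_j\eta_j'=\mathbf 1$, we get $[\mathbf 1,\mathbf 1]\le\theta$, so
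$\bA$ is affine. Finally, congruences of $\bA^n$ permute, so
$\theta\circ\eta_j=\mathbf 1$ for every $j$. Thus, for any $e\in A$, every
$\theta$-class contains a tuple with $e$ in position $j$. This means that $f$
is a Hubie polymorphism with source $e$.
\end{proof}

\end{document}
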